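\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\bphi}{{\bm{\phi}}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\op}[1]{\langle #1\rangle}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\ord}{\mathrm{ord}}

\title{Total positivity for labeled forests\\ beyond Toeplitz-totally positive weights}
\author{Claude}
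\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sokal proved that the generic rooted-forest polynomials form a totally positive triangle, with coefficientwise Hankel-totally positive row-generating polynomials, whenever the vertex weights are Toeplitz-totally positive. We obtain both conclusions under weaker hypotheses, in which skew dual Grothendieck determinants replace Toeplitz minors, and we add a further indeterminate to the Hankel statement. We then turn to the Schl\"afli--Gessel--Seo polynomials $x\prod_{i=1}^{n-1}[x+ia+(n-i)b]$. Their coefficient triangle is shown to be totally positive coefficientwise in $b$ and $a-b$, hence for all real $a,b\ge0$, and the polynomials themselves are shown to be Hankel-totally positive coefficientwise in $x$, $a-b$ and $2b-a$. Sokal's conjecture that this holds coefficientwise in $x,a,b$ remains open. Finally, we disprove two of his other conjectures, on ordered forests and on functional digraphs.
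\end{abstract}

\noindent
{\bf Mathematics Subject Classification codes:} 05A15 (Primary); 05A20, 05C05, 05E05, 15B48, 44A60 (Secondary).

\section{Introduction and statement of results}

The vertex set $[n]$ carries $\binom{n-1}{k-1}n^{n-k}$ forests of $k$ rooted trees. Sokal \cite{Sokal} refined this classical count as follows. The edge from a vertex $i$ to a child $j$ is \emph{improper} if the subtree rooted at $j$ contains a label smaller than $i$; if it does not, $j$ is a \emph{proper child} of $i$. Given $y$ and $\bphi=(\phi_m)_{m\ge0}$, weight each improper edge by $y$ and each vertex having $m$ proper children by $m!\,\phi_m$. The total weight $f_{n,k}(y,\bphi)$ of the $k$-component forests on $[n]$ is the \emph{generic rooted-forest polynomial}. With $\Phi(s)=\sum_m\phi_ms^m$, one has \cite[Section~3.3]{Sokal}
\begin{equation}\label{eq.egf}
 \sum_{n,k\ge0} f_{n,k}(y,\bphi)\,x^k\frac{t^n}{n!}=e^{xG(t)},
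 \qquad\text{where}\quad G'=\frac{\Phi(G)}{1-yG},\quad G(0)=0.
\end{equation}

Throughout, $R$ is a partially ordered commutative ring, and polynomial rings over $R$ are ordered coefficientwise. A matrix over $R$ is \emph{totally positive of order $r$} (TP$_r$) if its minors of size at most $r$ are nonnegative, and \emph{totally positive} (TP) if this holds with $r=\infty$. A sequence $(a_n)_{n\ge0}$ is \emph{Hankel-TP$_r$} if the matrix $(a_{i+j})$ is TP$_r$, and \emph{Toeplitz-TP$_r$} if $(a_{i-j})$ is, with $a_n=0$ for $n<0$. The main theorem of \cite{Sokal} is this:

\begin{theorem}[Sokal {\cite[Theorem~1.4]{Sokal}}]\label{thm.sokal}
Let $\bphi$ be a Toeplitz-TP$_r$ sequence in $R$, and let $x,y$ be indeterminates. Write $F(y,\bphi)=(f_{n,k}(y,\bphi))_{n,k\ge0}$ and $B_x=(\binom nk x^{n-k})_{n,k\ge0}$. Then, in $R[x,y]$:
\begin{itemize}
\item[(a)] The matrix $F(y,\bphi)B_x$ is TP$_r$.
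\item[(b)] The sequence $\bigl(\sum_k f_{n,k}(y,\bphi)x^k\bigr)_{n\ge0}$ is Hankel-TP$_r$.
\item[(c)] The sequence $(f_{n+1,1}(y,\bphi))_{n\ge0}$ is Hankel-TP$_r$.
\end{itemize}
\end{theorem}

Chen and Sokal \cite{ChenSokal} proved the analogue for the generating function $e^{xG}/(1-yG)$, under the same hypothesis. Zhu \cite{Zhu24} gave further production-matrix criteria, and Gilmore \cite{Gilmore} treated a $q$-analogue of the forest triangle by planar networks. Very recently Zhu \cite{Zhu26} settled the case of \emph{real} coefficients: if $G=\sum_{n\ge1}g_nt^n/n!$ is a real series, then the polynomials generated by $e^{xG}$ are Hankel-TP in $\R[x]$ exactly when $(g_{n+1})_{n\ge0}$ is a Stieltjes moment sequence. That criterion gives no coefficientwise information about parameters inside $G$, and it becomes false if the $g_n$ are allowed to be polynomials.\footnote{Let $g_{n+1}$ be the $n$th Stieltjes--Rogers polynomial in $\alpha_1,\alpha_2,\ldots$; this sequence is coefficientwise Hankel-TP \cite{PSZ}. If $e^{xG}=\sum_n A_n(x)t^n/n!$, then $[x^3](A_3A_5-A_4^2)=3g_1g_2g_5-3g_1g_3g_4+10g_2g_3^2-6g_2^2g_4$, in which $\alpha_1^3\alpha_2\alpha_3$ has coefficient $-3$.}

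Our aim is to weaken the Toeplitz hypothesis while keeping all the parameters. The starting observation is that the factor $1/(1-yG)$ in \eqref{eq.egf} can compensate for a lack of positivity in $\bphi$. Let $\cP_q$ be the set of integer sequences $\lambda=(\lambda_1\le\dots\le\lambda_q)$ with $\lambda_1\ge0$, that is, partitions written in increasing order. For $\lambda,\mu\in\cP_q$ put
\begin{equation}\label{def.g}
 g_{\lambda/\mu}(\Phi;y)=\det\Bigl([s^{\lambda_i-\mu_j+i-j}]\,(1-ys)^{i-j}\,\Phi(s)\Bigr)_{1\le i,j\le q}.
\end{equation}
This is the Jacobi--Trudi determinant for the skew dual Grothendieck polynomials of Lam and Pylyavskyy \cite{LP}; see \cite{AY,Iwao,Kim}.

\begin{definition}
Let $y\ge0$ in $R$. A series $\Phi\in R[[s]]$ is \emph{Grothendieck-positive of order $r$ at $y$}, abbreviated $\GP_r(y)$, if $g_{\lambda/\mu}(\Phi;y)\ge0$ for all $q\le r$ and all $\lambda,\mu\in\cP_q$.
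\end{definition}

For $y=0$ this is Toeplitz-total positivity of order $r$. For $y>0$ it asks less; for instance, the inequality $\phi_1^2-\phi_0\phi_2\ge0$ is relaxed to $\phi_1^2-\phi_0\phi_2+y\phi_0\phi_1\ge0$. Real specializations with positivity properties of this kind were studied by Yeliussizov \cite{Yel20}. The following supply of examples is essentially a translation of results in \cite{Galashin,Yel17,FMP}. Here and below, ``$R$ contains the rationals'' includes the requirement that positive rationals be nonnegative in $R$.

\begin{proposition}\label{prop.supply}
Let $y\ge0$ in $R$.
\begin{itemize}
\item[(a)] If $\bphi$ is Toeplitz-TP$_r$, then $\Phi$ is $\GP_r(y)$.
\item[(b)] If $p\le y$, $p\le t$ and $0\le t$, then $(1-ps)/(1-ts)$ is $\GP_\infty(y)$.
\item[(c)] If $R$ contains the rationals, $\kappa\ge0$ and $0\le p\le y$, then the series
\[
 (1-ps)^{-\kappa/p}=\sum_{m\ge0}\kappa(\kappa+p)\cdots(\kappa+(m-1)p)\,\frac{s^m}{m!}
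\]
is $\GP_\infty(y)$.
\item[(d)] A product of two $\GP_r(y)$ series is $\GP_r(y)$.
\end{itemize}
\end{proposition}

We also enlarge the row-generating polynomials by a second indeterminate $w$:
\begin{equation}\label{def.F}
 F_n(x,w;y,\bphi)=\sum_{k=0}^n f_{n,k}(y,\bphi)\sum_{j=0}^k\binom kj x^{k-j}\,w(w+y)\cdots(w+(j-1)y).
\end{equation}
Their exponential generating function is $e^{xG}(1-yG)^{-w/y}$. Thus $w=0$ gives the polynomials of Theorem~\ref{thm.sokal}(b), and $w=y$ gives those of \cite{ChenSokal}. For $y=1$ and $\Phi(s)=e^s$ they count partial functional digraphs, with weight $x$ per vertex of out-degree $0$ and weight $w$ per cycle. Our main result is:

\begin{theorem}\label{thm.hankel}
Fix $1\le r\le\infty$. Let $y\ge0$ in $R$, and suppose that $\Phi$ is $\GP_r(y)$. Then $(F_n(x,w;y,\bphi))_{n\ge0}$ is Hankel-TP$_r$ in $R[x,w]$, and $(f_{n+1,1}(y,\bphi))_{n\ge0}$ is Hankel-TP$_r$ in $R$.
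\end{theorem}

Applied in the ring $R[y]$, and combined with Proposition~\ref{prop.supply}(a), this contains Theorem~\ref{thm.sokal}(b,c) and the Hankel theorem of \cite{ChenSokal}. Proposition~\ref{prop.supply}(c) gives an example that lies outside both:

\begin{corollary}
Let $m!\,\phi_m=\kappa(\kappa+p)\cdots(\kappa+(m-1)p)$. Then $(F_n(x,w;p+d,\bphi))_{n\ge0}$ is coefficientwise Hankel-TP, jointly in $x,w,\kappa,p,d$.
\end{corollary}

\noindent
Here $\phi_1^2-\phi_0\phi_2=\kappa(\kappa-p)/2$, so $\bphi$ is not even Toeplitz-TP$_2$.

The hypothesis of Theorem~\ref{thm.hankel} does not make the triangle totally positive. For $y=1$ and $\Phi(s)=(1-s)^{-1/2}$, the minor of $F(y,\bphi)$ with rows $2,3,4$ and columns $1,2,3$ equals $-3/8$. The triangle has its own weakening of the hypothesis, which reduces to that of Theorem~\ref{thm.sokal}(a) when $\gamma=0$:

\begin{theorem}\label{thm.triangle}
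Let $R$ contain the rationals, let $\gamma\ge0$ in $R$, and suppose that
\[
 \Phi(s)=(1+\gamma s)^2\,\Psi\Bigl(\frac{s}{1+\gamma s}\Bigr)
\]
for some series $\Psi$ that is $\GP_r(\gamma)$. Then $F(y,\bphi)B_x$ is TP$_r$ in $R[x,y]$.
\end{theorem}

\noindent
For example, $\Phi(s)=(1+s)^\alpha$ qualifies for every real $\alpha\ge2$, although it has negative coefficients unless $\alpha$ is an integer.

Our principal application concerns the \emph{Schl\"afli--Gessel--Seo polynomials}
\[
 P_0=1,\qquad P_n(x;a,b)=x\prod_{i=1}^{n-1}[x+ia+(n-i)b]=\sum_{k}P_{n,k}(a,b)\,x^k .
\]
They count forests by components, ascents and descents \cite{GesselSeo}. Sokal conjectured \cite[Conjecture~6.1]{Sokal} that the triangle $P(a,b)=(P_{n,k}(a,b))_{n,k\ge0}$ is TP and that $(P_n)_{n\ge0}$ is Hankel-TP, coefficientwise in all the variables. He also showed that the production matrix of $P(a,b)$ is not coefficientwise TP$_2$. Zhu \cite[Section~8.1]{Zhu26} proved the Hankel statement when the ratio $a:b$ is held fixed. We prove:

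\begin{theorem}\label{thm.SGS}
Let $x,b,c,d$ be indeterminates.
\begin{itemize}
\item[(a)] The matrix $P(b+c,b)$ is coefficientwise TP, jointly in $b,c$. In particular, $P(a,b)$ is TP for all real $a,b\ge0$.
\item[(b)] The sequence $(P_n(x;2c+d,c+d))_{n\ge0}$ is coefficientwise Hankel-TP, jointly in $x,c,d$.
\item[(c)] The sequence $(P_{n+1,1}(2c+d,c+d))_{n\ge0}$ is coefficientwise Hankel-TP, jointly in $c,d$.
\end{itemize}
\end{theorem}

Part~(a) is the triangle half of the conjecture for the Rothe polynomials $x\prod_{i=1}^{n-1}(x+ic+nb)$, a case noted in \cite[Section~6.1]{Sokal}. We know of no earlier proof even for general real $a,b$. Parts (b) and (c) let the ratio $a:b$ vary, within the sector $b\le a\le2b$. We do not prove the full conjecture; see Section~\ref{sec.open}.

Finally, one may ask whether the factor $(1-yG)^{-w/y}$ in Theorem~\ref{thm.hankel} can be replaced by $(1-xG)^{-w}$ with $x$ a free indeterminate. In the basic case $y=1$, $\Phi(s)=e^s$, the series $G$ is the tree function $T=te^{T}$, and an affirmative answer is Conjecture~6.10(b) of \cite{Sokal}. Its special case $w=1$ is Conjecture~6.7 there, which concerns the \emph{ordered-forest polynomials}
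\begin{equation}\label{def.ord}
 \sum_{n\ge0}F_n^{\ord}(x)\frac{t^n}{n!}=\frac1{1-xT(t)}
\end{equation}
and was checked up to size $12\times12$.

\begin{theorem}\label{thm.false}
For every sufficiently large $r$, the polynomial $\det\bigl(F^{\ord}_{i+j+1}(x)\bigr)_{0\le i,j<r}$ has a negative coefficient. Hence Conjectures 6.7 and 6.10(b) of \cite{Sokal} are false.
\end{theorem}

\noindent
So the weight of the cyclic vertices, which is a fixed real number in Zhu's theorem on functional digraphs \cite{Zhu26}, cannot be made an indeterminate.

A totally positive production matrix acts on alternating power series so as to preserve the cone spanned by the alternants of monomials. Our method is to keep the recursive scheme of \cite{Sokal} but to use a smaller cone, spanned by Grothendieck alternants. Section~\ref{sec.prelim} develops this cone and proves Proposition~\ref{prop.supply}. Theorems~\ref{thm.hankel} and \ref{thm.triangle} are proved in Section~\ref{sec.proofs}, Theorem~\ref{thm.SGS} in Section~\ref{sec.SGS}, and Theorem~\ref{thm.false} in Section~\ref{sec.false}. Section~\ref{sec.open} lists what remains.

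\section{Preliminaries}\label{sec.prelim}

\subsection{Alternating series}

For $f_1,\dots,f_q\in R[[s]]$ write
\[
 f_1\wedge\dots\wedge f_q=\det\bigl(f_j(s_i)\bigr)_{1\le i,j\le q}\in R[[s_1,\dots,s_q]].
\]
Let $\cA_q$ consist of all (possibly infinite) $R$-linear combinations of the series $s^{n_1}\wedge\dots\wedge s^{n_q}$ with $n_1<\dots<n_q$, and let $\cA_0=R$. The coefficient of $s^{n_1}\wedge\dots\wedge s^{n_q}$ in $f_1\wedge\dots\wedge f_q$ is the minor $\det([s^{n_i}]f_j)$. For $f\in R[[s]]$ and $\omega\in\cA_{q-1}$, the product $f\wedge\omega\in\cA_q$ is defined by linearity.

If $\cO$ is a differential operator with coefficients in $R[[s]]$, we write $\op{\cO}\omega$ for the result of applying $\cO$ to $\omega$ in every variable. Thus
\[
 \op{\cO}(f_1\wedge\dots\wedge f_q)=\cO f_1\wedge\dots\wedge\cO f_q,
 \qquad \op{\cO_1\cO_2}=\op{\cO_1}\op{\cO_2}.
\]
In particular, for a series $\Phi$ the map $\op{\Phi}$ is multiplication by $\prod_i\Phi(s_i)$.

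Fix $y\in R$ and put $\zeta=s/(1-ys)$. For $\mu\in\cP_q$ define
\[
 E_\mu=s^{\mu_1}\wedge s^{\mu_2}\zeta\wedge\dots\wedge s^{\mu_q}\zeta^{q-1}.
\]
Up to a factor independent of $\mu$, this is the numerator in the bialternant formula for a symmetric Grothendieck polynomial (see \cite{Yel17}). Its lowest-degree term is $\bigwedge_j s^{\mu_j+j-1}$, so every $\omega\in\cA_q$ has a unique expansion $\sum_\mu c_\mu E_\mu$.

For $y\ge0$, let $\cK_q(y)$ be the cone of those $\omega$ for which all the $c_\mu$ are nonnegative. Each $c_\mu$ depends on only finitely many coefficients of $\omega$, so the cone is closed under formally convergent sums. Note that $\cK_0(y)$ is the set of nonnegative elements of $R$, and that $f_1\wedge\dots\wedge f_q\in\cK_q(0)$ exactly when all the minors $\det([s^{n_i}]f_j)$ are nonnegative. Since $\op{s}E_\mu=E_{\mu+(1,\dots,1)}$, we have
\begin{equation}\label{eq.shift}
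 \omega\in\cK_q(y)\iff\op{s}\omega\in\cK_q(y).
\end{equation}

\subsection{A determinant evaluation}

The next formula is, after a change of parameters, Yeliussizov's one-variable formula for dual canonical Grothendieck polynomials \cite{Yel17}. We give a direct proof.

\begin{lemma}\label{lem.det}
Let $\Phi=(1-ps)/(1-ts)$ and $\lambda,\mu\in\cP_q$. Then $g_{\lambda/\mu}(\Phi;y)=0$ unless $\lambda_i\ge\mu_i$ for all $i$. If $\lambda_i\ge\mu_i$ for all $i$, cut $\{1,\dots,q\}$ into intervals by separating $i$ from $i+1$ whenever $\lambda_i\le\mu_{i+1}$. Then $g_{\lambda/\mu}(\Phi;y)$ is a product over these intervals. The interval $[k,l]$ contributes $1$ if $k=l$ and $\lambda_k=\mu_k$, and otherwise it contributes
\begin{equation}\label{eq.block}
 (t-p)\,(y-p)^{l-k}\;t^{\lambda_l-\mu_k-1}\prod_{i=k}^{l-1}y^{\lambda_i-\mu_{i+1}-1},
\end{equation}
in which all the exponents are nonnegative.
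\end{lemma}

\begin{proof}
Let $M$ be the matrix in \eqref{def.g}; its entry $M_{ij}$ vanishes when $\lambda_i-\mu_j+i-j<0$. If $\lambda_k<\mu_k$, then $M_{ij}=0$ for $i\le k\le j$, so $\det M=0$. If $\lambda_k\le\mu_{k+1}$, then $M_{ij}=0$ for $i\le k<j$. Hence $M$ is block triangular, with one diagonal block for each interval. A block with $k=l$ and $\lambda_k=\mu_k$ equals $1$.

In any other block we have $\lambda_i>\mu_j$ whenever $j\le i+1$. The claim is a polynomial identity, so we may take $y,p,t$ to be generic complex numbers. Substituting $s=1/u$ in Cauchy's formula gives
\[
 M_{ij}=\frac1{2\pi\mathrm i}\oint u^{\lambda_i-\mu_j-1}(u-y)^{i-j}\,\frac{u-p}{u-t}\,du
\]
over a large circle. The residues at $u=t$ form a rank-one matrix,
\[
 \alpha_i\beta_j=(t-p)\,t^{\lambda_i-\mu_j-1}(t-y)^{i-j}.
\]
The other residues form a matrix $N$ with
\[
 N_{ij}=0\quad(j\le i),\qquad N_{i,i+1}=y^{\lambda_i-\mu_{i+1}-1}\,\frac{y-p}{y-t}.
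\]
Because $N$ is strictly upper-triangular, $\det N=0$, and the only entry of its adjugate that can be nonzero is the top right one, namely $(-1)^{l-k}\prod_iN_{i,i+1}$. So the determinant of the block is $\alpha_l\beta_k(-1)^{l-k}\prod_{i=k}^{l-1}N_{i,i+1}$, which is \eqref{eq.block}.
\end{proof}

\begin{lemma}\label{lem.matrix}
For every $\Phi\in R[[s]]$ we have $\op{\Phi}E_\mu=\sum_{\lambda\in\cP_q}g_{\lambda/\mu}(\Phi;y)\,E_\lambda$. Hence, for $y\ge0$, the series $\Phi$ is $\GP_r(y)$ if and only if $\op{\Phi}$ preserves $\cK_q(y)$ for all $q\le r$.
\end{lemma}

\begin{proof}
Let $\varepsilon_\lambda(\omega)$ be the coefficient of $\prod_is_i^{\lambda_i+i-1}$ in $\omega\prod_i(1-ys_i)^{i-1}$. Then $\varepsilon_\lambda(\op{\Phi}E_\mu)=g_{\lambda/\mu}(\Phi;y)$. Lemma~\ref{lem.det} with $p=t$ gives $\varepsilon_\lambda(E_\mu)=\delta_{\lambda\mu}$, so $\varepsilon_\lambda$ extracts the coefficient of $E_\lambda$.
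\end{proof}

\subsection{Proof of Proposition~\ref{prop.supply}}

Part (b) follows from Lemma~\ref{lem.det}, and part (d) from Lemma~\ref{lem.matrix}.

For part (a) we use a theorem of Galashin \cite[Corollary~2]{Galashin}. A \emph{reverse plane partition} $\pi$ is a filling of a skew shape that weakly increases along rows and columns; let $\pi(k)$ be the number of its columns that contain $k$. The theorem says that $\sum_\pi\prod_kt_k^{\pi(k)}$, summed over the reverse plane partitions of a given skew shape with entries in $[m]$, is a nonnegative integer combination of Schur polynomials $s_\nu(t_1,\dots,t_m)$.

We may assume that $\lambda\supseteq\mu$, since otherwise $g_{\lambda/\mu}$ vanishes for every $\Phi$. Put $N=|\lambda|-|\mu|$. Lemma~\ref{lem.det} with $p=0$ gives $g_{\lambda/\mu}(1/(1-ts);y)=t^{c}y^{N-c}$, where $c$ is the number of nonempty columns of $\lambda/\mu$. Now take $\Phi=\prod_{k=1}^m(1-t_ks)^{-1}$ with $m\ge N$, so that $\phi_n=h_n(t_1,\dots,t_m)$. By Lemma~\ref{lem.matrix}, $g_{\lambda/\mu}(\Phi;y)$ is a sum over chains of $m$ steps from $\mu$ to $\lambda$, that is, over reverse plane partitions. Galashin's theorem gives
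\[
 g_{\lambda/\mu}(\Phi;y)=\sum_\nu c_\nu\,y^{N-|\nu|}\,s_\nu(t_1,\dots,t_m),\qquad c_\nu\in\Z_{\ge0}.
\]
The left side is a combination of products of $q$ of the $h_n$, so only partitions $\nu$ with at most $q$ parts occur. By the Jacobi--Trudi formula, each such $s_\nu$ is a $q\times q$ Toeplitz minor of $\bphi$. Both sides are now polynomials in $y,\phi_0,\dots,\phi_N$, homogeneous of degree $q$ in $\bphi$. They agree when $\phi_0=1$, because $h_1,\dots,h_N$ are algebraically independent. So they agree identically, and (a) follows.

For part (c) it suffices to treat $R=\Q[\kappa,p,d]$ with $y=p+d$. Let $\sigma_u$ be multiplication by $\sum_is_i/(1-us_i)$ on $\cA_q$. This is the derivative of $\op{(1-us)/(1-ts)}$ with respect to $t$ at $t=u$. By Lemma~\ref{lem.det}, each matrix entry of $\sigma_u$ in the basis $(E_\mu)$ is either zero or a monomial in $u$, $y-u$ and $y$. Moreover,
\[
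 \op{(1-ps)^{-\kappa/p}}=\exp\Bigl(\kappa\int_0^1\sigma_{\tau p}\,d\tau\Bigr),
\]
and the exponential converges formally because $\sigma_u$ raises degrees. Since $y-\tau p=d+(1-\tau)p$, the entries of the integral are polynomials in $p,d$ with nonnegative coefficients. This proves (c). \qed

\medskip\noindent
{\bf Remark.} For $p=y=1$, part (c) says that the order polynomial of a skew shape has nonnegative coefficients. This is a theorem of Ferroni, Morales and Panova \cite{FMP}, whose proof likewise reduces to the linear coefficient.

\subsection{Operations that preserve the cone}

From now on $y\ge0$. By Proposition~\ref{prop.supply}(b) and \eqref{eq.shift}, the maps $\op{(1-ys)^{-1}}$, $\op{s}$ and $\op{\zeta}$ preserve every $\cK_q(y)$.

\begin{lemma}[Adding a factor]\label{lem.insert}
Let $\omega\in\cK_{q-1}(y)$.
\begin{itemize}
\item[(a)] If $\psi=\alpha_0+\alpha_1s+\alpha_2\zeta$ with $\alpha_0,\alpha_1,\alpha_2\ge0$, then $\psi\wedge\op{\zeta}\omega\in\cK_q(y)$.
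\item[(b)] We have $1\wedge\op{(1-ys)^{-1}}\omega\in\cK_q(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $q=1$ the claim is that $\psi$ has nonnegative coefficients. For $q\ge2$ we may take $\omega=E_\mu$, so that $\op{\zeta}\omega=s^{\mu_1}\zeta\wedge\dots\wedge s^{\mu_{q-1}}\zeta^{q-1}$, and treat the three terms of $\psi$ separately. First, $1\wedge\op{\zeta}E_\mu=E_{(0,\mu)}$.

Second, suppose that $\mu$ has exactly $k$ zero entries. Use $\zeta^j=s\zeta^{j-1}+ys\zeta^j$ for $j=1,\dots,k$ in turn. Each time, the term $s\zeta^{j-1}$ repeats the preceding factor and drops out. Thus
\[
 s\wedge\op{\zeta}E_\mu=y^k\,E_{(1,\dots,1,\mu_{k+1},\dots,\mu_{q-1})}.
\]

Third, write $\zeta=\sum_{m=1}^{\mu_1}y^{m-1}s^m+y^{\mu_1}s^{\mu_1}\zeta$. The last term is proportional to the next factor, so
\[
 \zeta\wedge\op{\zeta}E_\mu=\sum_{m=1}^{\mu_1}y^{m-1}E_{(m,\mu)}.
\]

(b) Applying $\op{s}$ to this series gives $s\wedge\op{\zeta}\omega$. Now use (a) and \eqref{eq.shift}.
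\end{proof}

\begin{lemma}[Differentiation]\label{lem.diff}
Let $x,w\ge0$ and $\displaystyle\cL=\frac{d}{ds}+x+\frac{w}{1-ys}$. Then $\op{\cL}$ preserves every $\cK_q(y)$.
\end{lemma}

\begin{proof}
Since $s\zeta'/\zeta=1+y\zeta$, we have $s\cL(s^{\mu_j}\zeta^{j-1})=s^{\mu_j}\zeta^{j-1}\psi_j$ with
\[
 \psi_j=(\mu_j+j-1)+xs+\bigl((j-1)y+w\bigr)\zeta .
\]
Therefore
\[
 \op{s}\op{\cL}E_\mu=\op{s^{\mu_1}}\Bigl(\psi_1\wedge\op{\zeta}\op{s^{\mu_2-\mu_1}}\bigl(\psi_2\wedge\op{\zeta}\op{s^{\mu_3-\mu_2}}(\cdots)\bigr)\Bigr).
\]
Working from the inside outward, Lemma~\ref{lem.insert}(a) shows that this lies in $\cK_q(y)$. Now use \eqref{eq.shift}.
\end{proof}

\begin{lemma}[Lowering the parameter]\label{lem.mono}
If $0\le y\le y'$, then $\cK_q(y')\subseteq\cK_q(y)$.
\end{lemma}

\begin{proof}
We use induction on $q$, with primes marking the objects built from $y'$. We have $E'_\mu=\op{s^{\mu_1}}(1\wedge\op{\zeta'}E'_\nu)$ with $\nu=(\mu_2-\mu_1,\dots,\mu_q-\mu_1)$, and $E'_\nu\in\cK_{q-1}(y)$ by induction. Furthermore $\zeta'=\zeta\cdot(1-ys)/(1-y's)$, and the last fraction is $\GP_\infty(y)$ by Proposition~\ref{prop.supply}(b). Lemma~\ref{lem.insert}(a) finishes the proof.
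\end{proof}

\begin{lemma}[Evaluation]\label{lem.eval}
Let $\cD$ be a differential operator such that $\op{\cD}$ preserves $\cK_q(y)$ for all $q\le r$. If $q\le r$, $f_1\wedge\dots\wedge f_q\in\cK_q(y)$ and $0\le n_1<\dots<n_q$, then
\[
 \det\bigl((\cD^{n_i}f_j)(0)\bigr)_{1\le i,j\le q}\ge0 .
\]
\end{lemma}

\begin{proof}
Setting the first variable to zero maps $E_\mu$ to $0$ if $\mu_1>0$, and to $\op{\zeta}E_{(\mu_2,\dots,\mu_q)}$ if $\mu_1=0$. So it maps $\cK_q(y)$ into $\cK_{q-1}(y)$. The determinant is obtained from $f_1\wedge\dots\wedge f_q$ by applying $\op{\cD}^{n_1}$, setting $s_1=0$, applying $\op{\cD}^{n_2-n_1}$ in the remaining variables, setting $s_2=0$, and so on. Each step stays within the cones, and the result lies in $\cK_0(y)$.
\end{proof}

\section{Proof of Theorems~\ref{thm.hankel} and \ref{thm.triangle}}\label{sec.proofs}

\begin{proof}[Proof of Theorem~\ref{thm.hankel}]
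We work in $R[x,w]$. Let $\cL$ be as in Lemma~\ref{lem.diff}, and put
\[
 \cD=\frac{\Phi(s)}{1-ys}\,\cL .
\]
We first claim that
\begin{equation}\label{eq.moments}
 F_n(x,w;y,\bphi)=(\cD^n1)(0).
\end{equation}
Both sides are polynomials with integer coefficients in $x,w,y,\bphi$, so we may check this over $\Q[x,w,y,\bphi]$. Let $W(s)=e^{xs}(1-ys)^{-w/y}$. By \eqref{eq.egf} and \eqref{def.F}, $W(G(t))=\sum_nF_nt^n/n!$. Since $W'/W=x+w/(1-ys)$, the differential equation in \eqref{eq.egf} gives
\[
 \frac{d}{dt}\bigl[W(G)f(G)\bigr]=W(G)\,(\cD f)(G)
\]
for every series $f$. Iterating and setting $t=0$ proves \eqref{eq.moments}.

By Lemmas~\ref{lem.matrix} and \ref{lem.diff}, we have
\begin{equation}\label{eq.spare}
 \op{\cD}\,\cK_q(y)\ \subseteq\ \op{(1-ys)^{-1}}\,\cK_q(y)\ \subseteq\ \cK_q(y)\qquad(q\le r).
\end{equation}
For $0\le m_1<\dots<m_q$ let $\Omega(m_1,\dots,m_q)=\cD^{m_1}1\wedge\dots\wedge\cD^{m_q}1$, the empty product being $1$. Then
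\[
 \Omega(m_1,\dots,m_q)=\op{\cD}^{m_1}\Bigl(1\wedge\op{\cD}\,\Omega(m_2-m_1-1,\dots,m_q-m_1-1)\Bigr).
\]
By induction on $q$, using \eqref{eq.spare} and Lemma~\ref{lem.insert}(b), this lies in $\cK_q(y)$ for all $q\le r$. Lemma~\ref{lem.eval} with $f_j=\cD^{m_j}1$ now gives $\det(F_{n_i+m_j})\ge0$, which is the first assertion.

The second assertion follows from the first, since $f_{n+1,1}$ is the value at $x=0$ of the polynomial $F_{n+1}(x,0;y,\bphi)/x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.triangle}]
We work in $R[y]$ with the cones $\cK_q(\gamma)$, so that now $\zeta=s/(1-\gamma s)$. Put $V=G/(1+\gamma G)$. Then $G=\zeta(V)$, and \eqref{eq.egf} becomes
\[
 V'=A(V),\qquad A(s)=\Psi(s)\,\frac{1-\gamma s}{1-(\gamma+y)s}.
\]
The series $A$ is $\GP_r(\gamma)$ by Proposition~\ref{prop.supply}(b,d). So if $\cD=A(s)\,d/ds$, then $\op{\cD}$ preserves $\cK_q(\gamma)$ for $q\le r$, by Lemma~\ref{lem.diff}. The chain rule gives
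\[
 k!\,f_{n,k}(y,\bphi)=\frac{d^n}{dt^n}\,\zeta(V(t))^k\Big|_{t=0}=(\cD^n\zeta^k)(0).
\]
For $k_1<\dots<k_q$ we have $\zeta^{k_1}\wedge\dots\wedge\zeta^{k_q}\in\cK_q(\gamma)$, because this series is built up by the operations $\omega\mapsto\op{\zeta}\omega$ and $\omega\mapsto1\wedge\op{\zeta}\omega$. Lemma~\ref{lem.eval} shows that $F(y,\bphi)$ is TP$_r$. The matrix $B_x$ is coefficientwise TP \cite[Lemma~2.3]{Sokal}, so the Cauchy--Binet formula completes the proof.
\end{proof}

\section{The Schl\"afli--Gessel--Seo polynomials}\label{sec.SGS}

\subsection{A criterion for triangular matrices}

The triangle $P(a,b)$ calls for a parameter $y$ that changes from column to column.

\begin{theorem}\label{thm.chain}
Let $0\le y_0\le y_1\le\cdots$ in $R$, let $\Phi_l$ be $\GP_r(y_l)$ for each $l\ge0$, and put
\[
 \rho_l=\frac{s\,\Phi_l(s)}{1-y_ls},\qquad f_k=\rho_0\rho_1\cdots\rho_{k-1}.
\]
Then the matrix $([s^n]f_k)_{n,k\ge0}$ is TP$_r$.
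\end{theorem}

\begin{proof}
Fix columns $k_1<\dots<k_q$ with $q\le r$. For $k\ge0$, let $\omega_k$ be the wedge product of the series $\rho_k\rho_{k+1}\cdots\rho_{k_j-1}$, taken in order over those $j$ for which $k_j\ge k$. We show by downward induction on $k$ that $\omega_k$ lies in the cone with parameter $y_k$. For $k>k_q$ it is the empty product $1$.

Suppose that the claim holds for $k+1$. By Lemmas~\ref{lem.mono} and \ref{lem.matrix}, the series $\omega=\op{\Phi_k}\omega_{k+1}$ lies in the cone with parameter $y_k$. Let $\zeta=s/(1-y_ks)$. Then $\omega_k=1\wedge\op{\zeta}\omega$ if $k$ is one of the $k_j$, and $\omega_k=\op{\zeta}\omega$ otherwise. In both cases the claim for $k$ follows, using Lemma~\ref{lem.insert}(a).

Thus $f_{k_1}\wedge\dots\wedge f_{k_q}=\omega_0\in\cK_q(y_0)\subseteq\cK_q(0)$.
\end{proof}

When all $y_l$ vanish and $\Phi_l$ does not depend on $l$, this is a known criterion for ordinary Riordan arrays \cite{ChenWang}. The following consequence concerns complete homogeneous symmetric polynomials, or equivalently divided differences of monomials.

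\begin{corollary}\label{cor.nodes}
Let $(x_{k,i})_{0\le i\le k}$ be elements of $R$ such that
\[
 0=x_{0,0},\qquad x_{k,0}\le x_{k,1}\le\dots\le x_{k,k},\qquad x_{k,i}\le x_{k+1,i}.
\]
Then the matrix $\bigl(h_{n-k}(x_{k,0},\dots,x_{k,k})\bigr)_{n,k\ge0}$ is TP.
\end{corollary}

\begin{proof}
Column $k$ has generating function $f_k=s^k/\prod_{i=0}^k(1-x_{k,i}s)$, so $f_0=1$ and
\[
 \frac{f_{k+1}}{f_k}=\frac{s}{1-y_ks}\,\prod_{i=0}^k\frac{1-x_{k,i}\,s}{1-x_{k+1,i}\,s},\qquad y_k=x_{k+1,k+1}.
\]
We have $0\le x_{k,i}\le x_{k+1,i}\le y_k$, so the product is $\GP_\infty(y_k)$ by Proposition~\ref{prop.supply}(b,d). Also $y_k\le y_{k+1}$, so Theorem~\ref{thm.chain} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.SGS}}

Put $c=a-b$. We start from Schl\"afli's formula (see \cite[Section~6.1]{Sokal}):
\begin{equation}\label{eq.schlafli}
 \sum_{n\ge0}P_n(x;a,b)\frac{t^n}{n!}=e^{xJ(t)},\qquad\text{where}\quad t=\frac{e^{-bJ}-e^{-aJ}}{c},\quad J(0)=0.
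\end{equation}

(a) By \eqref{eq.schlafli}, column $k$ of $P(a,b)$ has exponential generating function $J^k/k!$. So the inverse matrix is obtained in the same way from the compositional inverse of $J$. Its entries are therefore $(-1)^{n-k}S_{n,k}$, where
\[
 \sum_{n\ge0}S_{n,k}\frac{s^n}{n!}=\frac1{k!}\Bigl(\frac{e^{as}-e^{bs}}{c}\Bigr)^k
 =\sum_{i=0}^k\frac{(-1)^{k-i}\,e^{(kb+ic)s}}{i!\,(k-i)!\,c^k}.
\]
Thus $S_{n,k}$ is the divided difference of $u^n$ at the points $u=kb+ic$ with $0\le i\le k$. That is,
\[
 S_{n,k}=h_{n-k}(kb,\,kb+c,\,\dots,\,kb+kc).
\]
Corollary~\ref{cor.nodes} with $x_{k,i}=kb+ic$ shows that $S=(S_{n,k})$ is TP in $\Z[b,c]$.

Now apply Jacobi's theorem on the minors of an inverse matrix to the leading principal submatrices, which are unit-lower-triangular. The signs $(-1)^{n-k}$ cancel those in Jacobi's formula, so each minor of $P(a,b)$ equals a minor of $S$. This proves the coefficientwise statement. The statement for real $a,b\ge0$ follows because $P(a,b)=P(b,a)$.

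(b) Put $d=b-c$, so that $b=c+d$ and $a=2c+d$, and work in $R=\Q[c,d]$. Let $V=(1-e^{-cJ})/c$. Then \eqref{eq.schlafli} reads
\[
 t=V(1-cV)^{b/c},\qquad e^{xJ}=(1-cV)^{-x/c}.
\]
Differentiating the first equation gives $dt/dV=(1-cV)^{d/c}(1-aV)$. Hence
\[
 V'=\frac{\Phi(V)}{1-cV},\qquad\text{where}\quad\Phi(s)=(1-cs)^{-d/c}\cdot\frac{1-cs}{1-as}.
\]
Comparing with \eqref{eq.egf} and \eqref{def.F}, we obtain
\[
 P_n(x;a,b)=F_n(0,x;c,\bphi).
\]
The first factor of $\Phi$ is $\GP_\infty(c)$ by Proposition~\ref{prop.supply}(c), and the second is $\GP_\infty(c)$ by Proposition~\ref{prop.supply}(b). So Theorem~\ref{thm.hankel} applies with $y=c$.

(c) Divide $P_{n+1}(x;a,b)$ by $x$ and set $x=0$. \qed

\section{Ordered forests: proof of Theorem~\ref{thm.false}}\label{sec.false}

Let $D_r(x)=\det(F^{\ord}_{i+j+1}(x))_{0\le i,j<r}$. A polynomial with nonnegative coefficients satisfies $|D_r(-1)|\le D_r(1)$. We will show that in fact $|D_r(-1)|/D_r(1)\to\infty$. The reason is that the underlying measure lives on a half-line when $x=1$, but acquires an exponential tail on the negative axis when $x=-1$.

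For a weight $m\ge0$ on $\R$ with finite moments, let $N_n(m)$ be the minimum of $\int p(u)^2m(u)\,du$ over monic real polynomials $p$ of degree $n$. The $r\times r$ leading Hankel determinant of the moments of $m$ is $\prod_{n<r}N_n(m)$. Below, $C_1,C_2,\ldots$ are positive constants independent of $n$, $r$ and $u$. Put
\[
 \eta(\theta)=\frac{\sin\theta}{\theta}\,e^{\theta\cot\theta};
\]
this function decreases from $e$ to $0$ as $\theta$ goes from $0$ to $\pi$.

\subsection{The value $x=1$}

We have $F_n^{\ord}(1)=n^n$, and $n^n/n!=\pi^{-1}\int_0^\pi\eta(\theta)^n\,d\theta$ for $n\ge1$ \cite{Bouwkamp}. Hence $F^{\ord}_{n+1}(1)=\int_0^\infty u^nm_+(u)\,du$ with
\[
 m_+(u)=\frac1\pi\int_0^\pi\frac{u}{\eta(\theta)}\,e^{-u/\eta(\theta)}\,d\theta\ \le\ C_1e^{-u/2.73}.
\]
The bound holds because $\eta\le e<2.73$. Comparison with the Laguerre weight gives
\begin{equation}\label{eq.upper}
 N_n(m_+)\le C_2\,(n!)^2\,2.73^{2n}.
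\end{equation}

\subsection{The value $x=-1$}

Substitute $t=se^{-s}$ in \eqref{def.ord}. For $n\ge1$ this gives
\[
 \frac{F^{\ord}_n(-1)}{n!}=\frac1{2\pi\mathrm i}\oint\frac{(se^{-s})^{-n}}{1+s}\cdot\frac{1-s}{s}\,ds
\]
over a small circle around $0$. Deform the circle to the curve $s(\theta)=\theta\cot\theta+\mathrm i\theta$, $-\pi<\theta<\pi$. This is allowed because the integrand decays exponentially as $\operatorname{Re}s\to-\infty$ in the strip $|\operatorname{Im}s|\le\pi$. We cross one pole, at $s=-1$, with residue $-2(-1/e)^n$.

On the curve we have $se^{-s}=1/\eta$, and hence $(1-s)\,ds/s=-d\eta/\eta$. Moreover $\operatorname{Im}\,(1+s)^{-1}=-\theta/|1+s|^2$. Combining the two conjugate halves of the curve and replacing $n$ by $n+1$, we get
\[
 -\frac{F^{\ord}_{n+1}(-1)}{(n+1)!}=\frac2e\Bigl(-\frac1e\Bigr)^n+\int_0^e\eta^n\sigma(\eta)\,d\eta,
 \qquad\sigma(\eta(\theta))=\frac{\theta}{\pi\,|1+s(\theta)|^2}>0 .
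\]
Therefore $-F^{\ord}_{n+1}(-1)=\int_\R u^nm_-(u)\,du$ with
\[
 m_-(u)=\begin{cases}
 2e\,|u|\,e^{-e|u|}&\text{for }u<0,\\[1mm]
 \displaystyle\int_0^e\frac{u}{\eta^2}\,e^{-u/\eta}\,\sigma(\eta)\,d\eta&\text{for }u>0.
 \end{cases}
\]
Restricting the last integral to $2.71<\eta<e$ shows that $m_-(u)\ge C_3\,u\,e^{-u/2.71}$ for $u>0$. Since $9/2.7>e$, it follows that
\begin{equation}\label{eq.compare}
 m_-(u)\ge C_4\,u^2m_0(u)\quad\text{on }\R,\qquad\text{where}\quad m_0(u)=\frac1{e^{u/2.7}+e^{-9u/2.7}}.
\end{equation}

\subsection{Comparison}

For $0<\varphi<\pi$, the Meixner--Pollaczek weight $e^{(2\varphi-\pi)v}/\cosh\pi v$ has $N_n=N_0\,(n!)^2(2\sin\varphi)^{-2n}$ \cite[Section~9.7]{KLS}. Up to a constant factor, $m_0$ is this weight with $\varphi=9\pi/10$ and $u=0.54\pi v$. Hence
\[
 N_n(m_0)=C_5\,(n!)^2\beta^{2n},\qquad\beta=\frac{0.27\pi}{\sin(\pi/10)}>2.74 .
\]
If $p$ is monic of degree $n$, then $up(u)$ is monic of degree $n+1$. So \eqref{eq.compare} gives
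\[
 N_n(m_-)\ge C_4\,N_{n+1}(m_0)\ge C_6\,(n!)^2\,2.74^{2n}.
\]
Together with \eqref{eq.upper}, this yields
\[
 \frac{|D_r(-1)|}{D_r(1)}=\prod_{n=0}^{r-1}\frac{N_n(m_-)}{N_n(m_+)}\ \ge\ C_7^{\,r}\Bigl(\frac{2.74}{2.73}\Bigr)^{r(r-1)}\longrightarrow\infty .
\]
So $D_r(x)$ has a negative coefficient for all large $r$, and Conjecture~6.7 of \cite{Sokal} is false. Conjecture~6.10(b) specializes to it when the weight of a component is set to $1$, and is therefore false too. \qed

\section{Open problems}\label{sec.open}

Theorem~\ref{thm.SGS} falls short of \cite[Conjecture~6.1]{Sokal} in two ways.

For the triangle, Corollary~\ref{cor.nodes} needs the points $ia+(k-i)b$, $0\le i\le k$, to form a chain. They do so in $\Z[b,a-b]$, but in $\Z[a,b]$ they are pairwise incomparable, and the factor $y-p$ in \eqref{eq.block} is then no longer nonnegative.

\begin{problem}
Is the matrix $\bigl(h_{n-k}(ka,\,(k-1)a+b,\,\dots,\,kb)\bigr)_{n,k\ge0}$ coefficientwise TP in $a,b$?
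\end{problem}

\noindent
By the proof of Theorem~\ref{thm.SGS}(a), this is equivalent to \cite[Conjecture~6.1(a)]{Sokal}.

For the Hankel matrix, the proof of Theorem~\ref{thm.hankel} uses up one whole factor $(1-ys)^{-1}$ in \eqref{eq.spare}. This is what forces $b\ge a-b$. The natural next step is the Rothe case:

\begin{problem}
Is the sequence $(P_n(x;b+c,b))_{n\ge0}$ coefficientwise Hankel-TP, jointly in $x,b,c$?
\end{problem}

Finally, the proof of Theorem~\ref{thm.false} is asymptotic. We do not know the smallest $r$ for which $D_r(x)$ has a negative coefficient.

\end{document}
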